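\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\title{The universal emergence of the relativistic Lagrangian from ensembles of multiplicative Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lagrangian of a free relativistic particle on a line is known to be the average of non-relativistic multiplicative Lagrangians over one specially chosen distribution. We show that this choice can be dispensed with. Let the multiplicative parameter be set by the normalised magnetisation of an arbitrary Ising ferromagnet in zero field, or by any variable with the Lee--Yang property, and let $U$ be its Binder cumulant. In units $m=c=1$, in any dimension and at every momentum, the averaged theory obeys
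\[
\frac{Up^4}{4\,(1+\sqrt U\,p^2)^{3/2}}\;\le\;E^2-p^2-1\;\le\;\frac{Up^4}{4}\;.
\]
Relativity therefore emerges if and only if $U\to0$. This happens throughout the disordered phase, where $U$ is of order $1/N$ for $N$ spins. The mass shell survives precisely for $p\ll U^{-1/4}$, and the speed limit persists for $\ln E\ll 1/U$. With a potential, the same ensembles reproduce the world lines of a charged particle in any curved spacetime with error $O(U)$. We also prove that the original distribution is the only one giving exact Lorentz invariance.
\end{abstract}

\section{Introduction}
Macroscopic laws owe much of their authority to their indifference to microscopic detail. Very different collections of atoms obey the same thermodynamics, and statistical mechanics tells us both why they do and how large the corrections are in a finite sample. If relativity is also a statistical law, we should ask the same of it. It should arise from a wide class of ensembles without adjustment, and its failures should be computable.

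A statistical route to relativity was proposed by Surawuttinack, Supanyo and Yoo-Kong \cite{SSY}. They averaged the multiplicative Lagrangian of \cite{MultiL} with the weight
\begin{equation}\label{rho}
\rho(\beta)=\frac{2}{\sqrt\pi}\,\frac{e^{-1/\beta^2}}{\beta^4}
\end{equation}
and obtained the relativistic Lagrangian in $1+1$ dimensions. They left open whether $\rho$ is unique, what deformations other weights produce, and whether some principle selects $\rho$. Yoo-Kong \cite{YK} later showed that entropy maximisation leads to the family $|\beta|^{-a}e^{-b/\beta^2}$, within which the value $a=4$ still has to be selected. Earlier, Jizba and Kleinert \cite{JK} obtained relativistic propagators by averaging Newtonian path integrals over a particular distribution of masses, and Jizba and Scardigli \cite{JS} related perturbations of that distribution to doubly special relativity. Each of these constructions starts from a distribution of a prescribed form.

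Here the distribution is supplied by an arbitrary ferromagnet, and we determine exactly when relativity results. The whole deviation is bounded, above and below, by one number, the Binder cumulant. The result of \cite{SSY} is the case in which this number vanishes. Our starting point is Newman's product formula for Lee--Yang variables \cite{Newman}. The idea that the fourth cumulant controls the distance of such a variable from a Gaussian is his, and was developed for Ising models by Aizenman \cite{Aiz}. What we add are the sharp bounds on the averaged mechanics and their consequences.

The paper is arranged as follows. Section \ref{sec2} recalls the multiplicative Lagrangian and introduces the ensembles. Section \ref{sec3} derives the bounds for a free particle, applies them to ferromagnets and settles the uniqueness of $\rho$. Section \ref{sec4} adds a potential. Section \ref{sec5} treats the action and the world lines in curved spacetime, and section \ref{sec6} concludes. A differential inequality needed in section \ref{sec3} is proved in the appendix.

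\section{Multiplicative Lagrangian and Hamiltonian}\label{sec2}
With the sign of $\lambda^2$ chosen as in \cite{SSY}, the multiplicative Lagrangian is
\begin{equation}\label{ML}
L_\lambda=-m\lambda^2\left(e^{\frac{v^2}{2\lambda^2}}-\frac{v}{\lambda^2}\int_0^v e^{\frac{r^2}{2\lambda^2}}dr\right)e^{\frac{V}{m\lambda^2}}\;.
\end{equation}
Its energy function is $m\lambda^2e^{H_N/m\lambda^2}$, where $H_N=mv^2/2+V$. On a line, its Euler--Lagrange equation is $e^{H_N/m\lambda^2}(m\ddot x+V')=0$. Since \eqref{ML} is even in $v$, we can use it in $d$ space dimensions by reading $v$ as the speed $|\dot x|$.

From now on $m=c=1$. For real $\alpha$ we put $\lambda=1/|\alpha|$ and
\begin{equation}\label{ell}
\ell_\alpha=\alpha^2L_{1/|\alpha|}=e^{\alpha^2V}\sum_{k\ge0}\frac{(\alpha^2v^2/2)^k}{k!\,(2k-1)}\;,\qquad \ell_0=-1\;.
\end{equation}
An \emph{ensemble} is a probability law for $\alpha$ with $\la\alpha^2\ra=1$. Thus $\la\ell_\alpha\ra$ is, up to a constant, a statistical average of the Lagrangians \eqref{ML}, with the normalised weight $\alpha^2$ times the law of $\alpha$. If $\alpha$ is a standard Gaussian, the substitution $\beta=\sqrt2/\alpha$ turns this weight into \eqref{rho}. This Gaussian form of the average appears in the appendix of \cite{SSY}.

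For a free particle we write
\begin{equation}
L(v)=\la\ell_\alpha\ra\;,\qquad H(p)=\sup_v\,[\,pv-L(v)\,]\;,\qquad Z(u)=\la e^{u\alpha^2/2}\ra\;,
\end{equation}
where $L$ and $Z$ may take the value $+\infty$. The function $L$ is even and convex. By isotropy, the Legendre transform in $d$ dimensions is $H$ evaluated at the length of the momentum. Comparing power series gives
\begin{equation}\label{LZ}
L(v)=-1+v\int_0^v\frac{Z(r^2)-1}{r^2}\,dr\;,
\end{equation}
so the energy $vL'-L$ at speed $v$ is $Z(v^2)$. Formula \eqref{LZ} is increasing in $Z$, a fact we shall use repeatedly.

Let $\Phi(z)=\la e^{z\alpha}\ra$, and let $\E$ denote the expectation over an auxiliary standard Gaussian $\xi$. Gaussian linearisation gives
\begin{equation}\label{HS}
Z(u)=\E\,\Phi(\sqrt u\,\xi)\;,\qquad u\ge0\;.
\end{equation}
We call the ensemble a \emph{Lee--Yang ensemble} if
\begin{equation}\label{LY}
\Phi(z)=e^{w_0z^2/2}\prod_{j\ge1}\left(1+\frac{w_jz^2}{2}\right),\qquad w_j\ge0\;,\qquad\sum_{j\ge0}w_j=1\;.
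\end{equation}
This is Newman's class \cite{Newman}, normalised to unit variance. The coefficient of $z^4$ in $\ln\Phi$ shows that the Binder cumulant \cite{Binder} is
\begin{equation}
U\equiv1-\tfrac13\la\alpha^4\ra=\sum_{j\ge1}w_j^2\in[0,1]\;.
\end{equation}
It vanishes only for the Gaussian.

The main example consists of $N$ spins $\epsilon_i=\pm1$ with Gibbs weight proportional to $\exp\sum_{i<j}J_{ij}\epsilon_i\epsilon_j$, where the couplings $J_{ij}\ge0$ are arbitrary and include the inverse temperature. We take
\begin{equation}\label{mag}
\alpha=\frac{M}{\sqrt{\la M^2\ra}}\;,\qquad M=\sum_i\epsilon_i\;.
\end{equation}
By the Lee--Yang theorem \cite{LY}, all zeros of $\Phi$ are purely imaginary. Since $\Phi$ is even and of exponential type, Hadamard's factorisation gives \eqref{LY} with $w_0=0$.

\section{Emergence of the relativistic Lagrangian and Hamiltonian from Lee--Yang ensembles}\label{sec3}
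In this section $V=0$, and $L_c=-\sqrt{1-v^2}$ denotes the relativistic Lagrangian. For $U=0$ we have $Z(u)=(1-u)^{-1/2}$, and \eqref{LZ} gives $L=L_c$, which is the result of \cite{SSY}. We therefore assume $U>0$ in the derivations of sections \ref{s31}--\ref{s33}.

\subsection{Lagrangian}\label{s31}
We first enclose $\Phi$ between two functions that depend on $U$ alone. For real $z$ put $x=z^2/2$. The logarithm of \eqref{LY} can be written in two ways,
\begin{equation}
\ln\Phi=\int_0^x\left(w_0+\sum_{j\ge1}\frac{w_j}{1+w_jr}\right)dr
=x-\sum_{j\ge1}w_j^2\int_0^x\frac{r\,dr}{1+w_jr}\;.
\end{equation}
In the first form, the integrand is the mean of the convex function $w\mapsto(1+wr)^{-1}$ under the law that gives mass $w_0$ to the point $0$ and mass $w_j$ to the point $w_j$. This law has mean $U$, so by Jensen's inequality the integrand is at least $(1+Ur)^{-1}$. In the second form we use $w_j\le\sqrt U$ in the denominator. The two estimates give
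\begin{equation}\label{Phi}
\left(1+\frac{Uz^2}{2}\right)^{1/U}\le\Phi(z)\le e^{(1-\sqrt U)z^2/2}\left(1+\frac{\sqrt U z^2}{2}\right)\le e^{z^2/2}\;.
\end{equation}

Now let $0\le u=v^2<1$, and put $B=1-u$ and $A=B+\sqrt U\,u$. The left side of \eqref{Phi} is at least $e^{z^2/2-Uz^4/8}\ge e^{z^2/2}(1-Uz^4/8)$. The Gaussian integrals in \eqref{HS} then yield
\begin{equation}
B^{-1/2}-\frac{3U}{8}u^2B^{-5/2}\le Z(u)\le A^{-1/2}+\frac{\sqrt U\,u}{2}A^{-3/2}\;.
\end{equation}
Inserting both sides into \eqref{LZ}, we find
\begin{equation}\label{Ltwo}
L_c-\frac{Uv^4}{8B^{3/2}}\le L\le-\sqrt A+\frac{A-B}{2\sqrt A}\;,
\end{equation}
as one can check by applying $v\partial_v-1$ to each side. Since $L_c=-\sqrt B$, the upper bound implies
\begin{equation}
L_c-L\ge\frac{(\sqrt A-\sqrt B)^2}{2\sqrt A}=\frac{Uv^4}{2\sqrt A\,(\sqrt A+\sqrt B)^2}\ge\frac{Uv^4}{8A^{3/2}}\;.
\end{equation}
We have proved the following.

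\begin{thm}\label{thmL}
For every Lee--Yang ensemble and every speed $v<1$,
\begin{equation}\label{Lmain}
\frac{Uv^4}{8\,(1-v^2+\sqrt U\,v^2)^{3/2}}\le L_c(v)-L(v)\le\frac{Uv^4}{8\,(1-v^2)^{3/2}}\;.
\end{equation}
\end{thm}

The left side is at least $Uv^4/8$. Hence, along a sequence of Lee--Yang ensembles, $L\to L_c$ at a single speed $0<v<1$ if and only if $U\to0$. In that case the convergence is locally uniform on $v<1$.

\subsection{Hamiltonian}\label{s32}
We next pass to momentum space, where the bounds hold without any restriction. Let $\gamma=\sqrt{1+p^2}$. We test the supremum defining $H$ at $v=p/\gamma$, where $pv-L_c=\gamma$. By \eqref{Lmain},
\begin{equation}\label{Hlow}
H(p)\ge\gamma+\frac{Up^4}{8\gamma\,(1+\sqrt U\,p^2)^{3/2}}\;.
\end{equation}

An upper bound on $H$ requires a lower bound on $L$ at all speeds, including $v\ge1$, where \eqref{Lmain} says nothing. From \eqref{HS} and \eqref{Phi},
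\begin{equation}\label{F}
Z(u)\ge F(u)\equiv\E\left(1+\frac{u\xi^2}{2n}\right)^n,\qquad n=\frac1U\ge1\;,\qquad u\ge0\;.
\end{equation}
We compare $F$ with the model Hamiltonian
\begin{equation}\label{Hstar}
H_*(p)=\sqrt{1+p^2+Up^4/4}\;.
\end{equation}
Appendix \ref{app} shows that $H_*'$ is an increasing diffeomorphism of the real line. It also shows that the energy $E_*(u)$ of the model, regarded as a function of the squared speed $u=H_*'(p)^2$, satisfies
\begin{equation}\label{comp}
F(u)\ge E_*(u)\qquad\text{for all }u\ge0\;.
\end{equation}
The Legendre transform $L_*$ of $H_*$ is smooth and even, with $L_*(0)=-1$ and $vL_*'-L_*=E_*(v^2)$. It is therefore given by \eqref{LZ} with $E_*$ in place of $Z$. Now \eqref{F} and \eqref{comp} give $L\ge L_*$ everywhere, and so $H\le H_*$. Squaring this and \eqref{Hlow}, and restoring units, we obtain our main result.

\begin{thm}\label{thmH}
For every Lee--Yang ensemble, in any dimension and for every momentum $p$,
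\begin{equation}\label{Hmain}
\frac{Up^4}{4m^2}\left(1+\frac{\sqrt U\,p^2}{m^2c^2}\right)^{-3/2}\le H(p)^2-p^2c^2-m^2c^4\le\frac{Up^4}{4m^2}\;.
\end{equation}
\end{thm}

The ratio of the two sides tends to one as $Up^4\to0$. The constant $1/4$ is thus optimal for each ensemble, and the leading deformation of the mass shell is always the same quartic term with a positive sign. In units $m=c=1$, both sides are increasing functions of $Up^4$ alone. Consequently, along any sequence of ensembles and momenta, $H^2-p^2\to1$ if and only if $Up^4\to0$. The relativistic mass shell breaks down at $p\sim mc\,U^{-1/4}$, and this scale can be moved neither up nor down.

\subsection{Emergence of the speed limit}\label{s33}
None of the Lagrangians $\ell_\alpha$ has a maximal speed, and neither does their average over a finite spin system. We now estimate the energy needed to exceed $c$. Let $u=v^2>1$. The variable $Y=\xi^2/2$ has density $e^{-Y}/\sqrt{\pi Y}$. In \eqref{F} we substitute $Y=n(1-1/u+r)$ and keep only $r\ge0$. There we have
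\[
1+\frac{uY}{n}=u(1+r)\;,\qquad Y\le n(1+r)\;,\qquad(1+r)^ne^{-nr}\ge e^{-nr^2/2}\;.
\]
With $I(u)=\ln u-1+1/u$, it follows that
\begin{equation}
F(u)\ge e^{nI(u)}\sqrt{\frac n\pi}\int_0^\infty\frac{e^{-nr^2/2}}{\sqrt{1+r}}\,dr
=\frac{e^{nI(u)}}{\sqrt2}\,\E\left(1+\frac{|\xi|}{\sqrt n}\right)^{-1/2}\ge\frac12\,e^{nI(u)}\;.
\end{equation}
The last step uses Jensen's inequality, $\E|\xi|\le1$ and $n\ge1$. Since $I(u)\ge(1-1/u)^2/2$ for $u>1$, we arrive at the following bound.

\begin{thm}\label{thmV}
In every Lee--Yang ensemble, a free particle with finite energy $E$ and speed $v>c$ satisfies
\begin{equation}
1-\frac{c^2}{v^2}\le\sqrt{2U\ln\frac{2E}{mc^2}}\;.
\end{equation}
\end{thm}

The light cone is thus far more robust than the mass shell. It remains accurate as long as $\ln(E/mc^2)\ll1/U$.

\subsection{Interpretation}
We return to the ferromagnet \eqref{mag} and estimate $U$. Put $\chi_i=\sum_j\la\epsilon_i\epsilon_j\ra$ and $\chi=\max_i\chi_i$. Aizenman's tree diagram bound \cite{Aiz} states that the connected four-point function of any such ferromagnet obeys
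\begin{equation}
\left|\la\epsilon_i\epsilon_j\epsilon_k\epsilon_l\ra_{\rm conn}\right|\le2\sum_r\la\epsilon_i\epsilon_r\ra\la\epsilon_j\epsilon_r\ra\la\epsilon_k\epsilon_r\ra\la\epsilon_l\epsilon_r\ra\;.
\end{equation}
Summing over $i,j,k,l$ gives $3U\la M^2\ra^2\le2\sum_r\chi_r^4\le2\chi^3\la M^2\ra$. Moreover $\la M^2\ra\ge N$, because two-point functions are non-negative \cite{Griffiths}. For a lower bound on $U$, we compare the left side of \eqref{Phi} with $\Phi(z)\le\exp(zN/\sqrt{\la M^2\ra})$ at $z=\sqrt{2/U}$. Together these give
\begin{equation}\label{Ubound}
\frac{(\ln2)^2}{2}\,\frac{\la M^2\ra}{N^2}\le U\le\frac{2\chi^3}{3N}\;.
\end{equation}
Combining this with Theorems \ref{thmL}--\ref{thmV} proves the following.

\begin{thm}\label{thmF}
Consider any sequence of zero-field Ising ferromagnets with $N\to\infty$.
\begin{enumerate}
\item[(i)] If $\chi$ stays bounded, then $U$ lies between two positive multiples of $1/N$. The averaged Lagrangian converges to $L_c$, with an error of exact order $1/N$ at each speed $0<v<c$. The mass shell holds precisely for $p\ll mcN^{1/4}$, and the speed limit holds for $\ln(E/mc^2)\ll N$.
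\item[(ii)] If there is long-range order, $\liminf\la M^2\ra/N^2>0$, then the averaged Lagrangian converges to $L_c$ at no speed $0<v<c$.
\end{enumerate}
\end{thm}

Case (i) includes independent spins, for which $U=2/(3N)$. It also includes the nearest-neighbour model on boxes with free boundary conditions, in any lattice dimension and at every temperature above the critical one. There $\chi$ is at most the infinite-volume susceptibility \cite{Griffiths}, which is finite \cite{ABF}. At the other extreme, a connected ferromagnet at zero temperature has $\alpha=\pm1$, and the average is the single multiplicative Lagrangian with $\lambda=c$.

The multiplicative and the relativistic Lagrangians are therefore the fully ordered and the disordered limits of one model. The energy $Z(v^2)$ is the factor by which the spin partition function grows when the mean-field term $v^2M^2/2\la M^2\ra$ is added to the exponent. The speed of light is the point at which this term destabilises the Gaussian fluctuations of $M$, as in the Curie--Weiss model \cite{EN}.

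\subsection{The role of the Lee--Yang property}
The central limit theorem alone would not give these results. Let $\alpha=(X_1+\dots+X_N)/\sqrt N$, where the $X_i$ are independent copies of a bounded variable $X$ with mean zero and variance one. Put
\begin{equation}
K(z)=\ln\la e^{zX}\ra\;,\qquad\frac1{v_*^2}=\sup_{z\ne0}\frac{2K(z)}{z^2}\in[1,\infty)\;.
\end{equation}
By \eqref{HS},
\begin{equation}
Z(u)=\E\,e^{NK(\xi\sqrt{u/N})}=\sqrt{\frac{N}{2\pi u}}\int_{-\infty}^{\infty}e^{N[K(z)-z^2/2u]}\,dz\;.
\end{equation}
For $u<v_*^2$, the first integrand tends to $e^{u\xi^2/2}$ and is dominated by $e^{u\xi^2/2v_*^2}$. Hence $Z(u)\to(1-u)^{-1/2}$ and $1\le Z(u)\le(1-u/v_*^2)^{-1/2}$. For $u>v_*^2$, the exponent in the second integral is positive on an interval, so $Z(u)\to\infty$. Applying dominated convergence and the monotonicity of $Z$ to \eqref{LZ}, we conclude that
\begin{equation}
L(v)\to L_c(v)\quad\text{for }v<v_*\;,\qquad L(v)\to+\infty\quad\text{for }v>v_*\;.
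\end{equation}
Sums of independent variables thus give relativity at all speeds below $c$ exactly when $K(z)\le z^2/2$ for all $z$. The same condition governs the central limit theorem in R\'enyi divergence \cite{BCG}.

For example, let $X=\pm2$ with probability $1/8$ each and $X=0$ otherwise. Its fourth cumulant is positive, so $v_*<1$. Here $\alpha$ tends to a Gaussian and $U=-1/(3N)\to0$, yet relativity fails for $v_*<v<1$. The Lee--Yang hypothesis therefore cannot simply be dropped.

\subsection{Uniqueness of the distribution}
Finally, we ask which weights give an exact relativity principle. We now allow any probability law $\nu$ for $s=1/\lambda^2\in\mathbb R$, so both signs of $\lambda^2$ and the Newtonian point $s=0$ are included. We assume only that $\int e^{\varepsilon|s|}d\nu<\infty$ for some $\varepsilon>0$. The average $\Lambda$ of the free Lagrangians $L_\lambda+\lambda^2$ is even and analytic near $v=0$, with
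\begin{equation}\label{Lam}
\Lambda(0)=0\;,\qquad\Lambda''(v)=\int e^{sv^2/2}\,d\nu(s)\;.
\end{equation}
A smooth transformation $\delta t=\tau(t,x)$, $\delta x=\eta(t,x)$ is a Noether symmetry if, for some $f(t,x)$ and all small velocities,
\begin{equation}\label{Noether}
(\dot\eta-\dot x\,\dot\tau)\cdot\frac{\partial\Lambda}{\partial\dot x}+\Lambda\,\dot\tau=\dot f\;.
\end{equation}
We call it a \emph{boost} if it sets a resting particle in motion, that is, if $\partial_t\eta\neq0$ at some event. No linearity is assumed.

At such an event write $\partial_t\eta=a\hat e$, with $a>0$ and $\hat e$ a unit vector. Take $\dot x=v\hat e$ and put $\kappa=\hat e\cdot\nabla\tau/a$. The part of \eqref{Noether} that is odd in $v$ reads
\begin{equation}
(1-\kappa v^2)\Lambda'+\kappa v\Lambda=\text{const}\cdot v\;.
\end{equation}
Two differentiations give $(1-\kappa v^2)\Lambda'''=3\kappa v\Lambda''$, and so $\Lambda''=(1-\kappa v^2)^{-3/2}$. By \eqref{Lam} and analyticity, $\nu$ has the same moment generating function near zero as $\kappa\chi_3^2$, where $\chi^2_3$ is a chi-squared variable with three degrees of freedom. The two laws therefore coincide.

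Conversely, this law gives $\Lambda=(1-\sqrt{1-\kappa v^2})/\kappa$, read as $v^2/2$ for $\kappa=0$. This satisfies \eqref{Noether} with $\eta=t\hat e$, $\tau=\kappa\,\hat e\cdot x$ and $f=\hat e\cdot x$.

\begin{thm}\label{thmU}
In any dimension, the averaged Lagrangian $\Lambda$ admits a boost if and only if $1/\lambda^2$ is distributed as $\kappa\chi_3^2$ for some real $\kappa$. The symmetry is Lorentzian for $\kappa=1/c^2>0$, Galilean for $\kappa=0$ and Euclidean for $\kappa<0$.
\end{thm}

These are the three cases familiar from derivations of kinematics from the relativity principle \cite{BG}. In the Lorentzian case, the parametrisation $s=2/(\beta^2c^2)$ of \cite{SSY} gives $|\beta|$ the density $2\rho$. Apart from the irrelevant sign of $\beta$, the weight \eqref{rho} is therefore unique.

\section{Including potential}\label{sec4}
We now keep the factor $e^{\alpha^2V}$ in \eqref{ell} and regard $\cL=\la\ell_\alpha\ra$ as a function of $T=v^2/2$ and $V$. At $v=0$ we have $\ell_\alpha=-e^{\alpha^2V}$ and $\partial_v\ell_\alpha=0$, while $\partial_v^2\ell_\alpha=\alpha^2e^{\alpha^2(T+V)}$. Taylor's formula gives
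\begin{equation}\label{LTV}
\cL(T,V)=-Z(2V)+4T\int_0^1(1-r)\,Z'(2V+2r^2T)\,dr
\end{equation}
on the region $\mathcal D=\{T\ge0,\ T+V<1/2\}$. For the Gaussian ensemble, rescaling $\alpha$ by $\sqrt{1-2V}$ reduces the average to the free one, and we recover the Lagrangian of \cite{SSY},
\begin{equation}\label{L0}
\cL_0(T,V)=-\frac{\sqrt{1-2T-2V}}{1-2V}\;.
\end{equation}

To compare equations of motion we need derivatives of $Z$, also at negative arguments. We obtain them from an estimate in the complex plane. For a Lee--Yang ensemble and complex $z$, we claim that
\begin{equation}\label{cplx}
|\Phi(z)-e^{z^2/2}|\le2U|z|^4\,e^{({\rm Re}\,z)^2/2}\;.
\end{equation}
By \eqref{Phi}, each term on the left has modulus at most $e^{({\rm Re}\,z)^2/2}$, which settles the case $U|z|^4\ge1$. If $U|z|^4<1$, then $|w_jz^2/2|<1/2$ for all $j\ge1$. Using $|\ln(1+\zeta)-\zeta|\le|\zeta|^2$ for $|\zeta|\le1/2$ in \eqref{LY}, we get $\Phi=e^{z^2/2+\delta}$ with $|\delta|\le U|z|^4/4\le1/4$. The claim then follows from $|e^\delta-1|\le2|\delta|$.

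Since $Z(u)$ is finite for real $u<1$, it is holomorphic for ${\rm Re}\,u<1$. That half-plane contains the open set $\Omega=\{u:|{\rm Re}\sqrt u|<1\}$, which in turn contains $(-\infty,1)$. On $\Omega$, formula \eqref{HS} remains valid by Fubini's theorem. Integrating \eqref{cplx} gives
\begin{equation}
\left|Z(u)-(1-u)^{-1/2}\right|\le\frac{6U|u|^2}{\left(1-({\rm Re}\sqrt u)^2\right)^{5/2}}\;,\qquad u\in\Omega\;.
\end{equation}
By Cauchy's estimates, every derivative of $Z(u)-(1-u)^{-1/2}$ is $O(U)$ on compact subsets of $(-\infty,1)$, uniformly in the ensemble. Substituting into \eqref{LTV}, we obtain the following.

\begin{thm}\label{thmP}
For every compact set $\mathcal K\subset\mathcal D$ and every integer $k\ge0$ there is a constant $C$ such that, for all Lee--Yang ensembles,
\begin{equation}
\|\cL-\cL_0\|_{C^k(\mathcal K)}\le CU\;.
\end{equation}
\end{thm}

\section{Action and spacetime}\label{sec5}
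\subsection{The action in $d+1$ dimensions}
Consider a smooth Lorentzian metric on $\mathbb R\times\Sigma$, written in terms of a lapse $\sigma>0$, a shift $b$ and a Riemannian metric $h$ on the $d$-dimensional manifold $\Sigma$,
\begin{equation}\label{ADM}
ds^2=-\sigma^2dt^2+h_{ij}(dx^i+b^idt)(dx^j+b^jdt)\;.
\end{equation}
All three may depend on $t$ and $x$. Every spacetime has this form locally, and every globally hyperbolic spacetime has it globally \cite{BS}. We associate with it the non-relativistic system whose kinetic and potential energies are
\begin{equation}\label{dict}
T=\frac{h_{ij}(\dot x^i+b^i)(\dot x^j+b^j)}{2\sigma^4}\;,\qquad V=\frac12\left(1-\frac1{\sigma^2}\right).
\end{equation}
Conversely, any kinetic metric, drift $b$ and potential $V<1/2$ determine a unique metric \eqref{ADM}. The condition $T+V<1/2$ says exactly that the velocity is timelike. Substituting \eqref{dict} into \eqref{L0} gives
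\begin{equation}
\cL_0=-\sqrt{\sigma^2-h_{ij}(\dot x^i+b^i)(\dot x^j+b^j)}=-\frac{d\tau}{dt}\;,
\end{equation}
where $\tau$ is now the proper time.

For a charge $q$ in a smooth electromagnetic potential $\mathcal A$, we add the term $q(\mathcal A_0+\mathcal A_i\dot x^i)$ to each $\ell_\alpha$. By Theorem \ref{thmP}, the averaged action of any $C^1$ timelike curve over a compact time interval is
\begin{equation}\label{action}
\la S\ra=-\int d\tau+q\int\mathcal A_\mu dx^\mu+O(U)\;.
\end{equation}
The Newtonian time of the members thus becomes a time coordinate of the emergent spacetime. The preferred slicing survives only in the $O(U)$ remainder.

\subsection{World lines}
Let $x_0(t)$, $0\le t\le t_1$, be a timelike solution of the Lorentz force equation in the metric \eqref{ADM}. It is an extremal of \eqref{action} at $U=0$. Choose a compact neighbourhood of the curve $(t,x_0,\dot x_0)$ that contains only timelike velocities. We work in one coordinate chart; in general, the argument is repeated on finitely many subintervals.

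On this neighbourhood, the velocity Hessian of $\cL_0$ is uniformly positive definite. By Theorem \ref{thmP} with $k=2$, the same holds for $\cL$ when $U$ is small. The two Euler--Lagrange equations can therefore be solved for the acceleration,
\begin{equation}
\ddot x=\mathcal F_0(t,x,\dot x)\;,\qquad\ddot x=\mathcal F(t,x,\dot x)\;.
\end{equation}
Both right sides are smooth and involve at most two derivatives of the Lagrangian, so $|\mathcal F-\mathcal F_0|\le C_1U$. Since $\mathcal F_0$ is Lipschitz, Gronwall's inequality bounds the difference of two solutions with the same initial data by $C_2U$, for as long as they stay in the neighbourhood. For small $U$, this bound prevents the second solution from leaving the neighbourhood before $t_1$. We have proved the following.

\begin{thm}\label{thmW}
Let $x_0(t)$, $0\le t\le t_1$, be a timelike world line of a charged particle in a smooth spacetime \eqref{ADM} of any dimension. There are constants $U_0>0$ and $C$ with the following property. For every Lee--Yang ensemble with $U\le U_0$, the extremal $x(t)$ of the averaged action with the same initial position and velocity exists on $[0,t_1]$, and there
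\begin{equation}
|x(t)-x_0(t)|+|\dot x(t)-\dot x_0(t)|\le CU\;.
\end{equation}
\end{thm}

\subsection{Two examples}
In $1+1$ dimensions, take $T=\dot x^2/2$, $V=V(x)$ and $q=0$. The averaged equation of motion is $Z'(2T+2V)(\ddot x+V')=0$, so every ensemble gives the same trajectories and the error vanishes. The Newtonian motions with $T+V<1/2$ are exactly the timelike geodesics of $-\sigma^2dt^2+\sigma^4dx^2$. This is the metric found in \cite{SSY} before the conformal rescaling made there.

In $3+1$ dimensions, the Schwarzschild exterior has $\sigma^2=1-r_s/r$. The correspondence \eqref{dict} gives
\begin{equation}
V=-\frac{r_s}{2(r-r_s)}\;,\qquad2T=\frac{\dot r^2}{(1-r_s/r)^3}+\frac{r^2(\dot\vartheta^2+\sin^2\vartheta\,\dot\varphi^2)}{(1-r_s/r)^2}\;.
\end{equation}
This $V$ is the Paczy\'nski--Wiita potential \cite{PW}, whose relation to $g^{00}$ is known \cite{Abr}. With this kinetic energy, the multiplicative Lagrangians averaged over a disordered ferromagnet reproduce every compact segment of a timelike Schwarzschild geodesic with error $O(1/N)$.

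\section{Concluding summary}\label{sec6}
The three questions about the weight $\rho$ raised in \cite{SSY} can now be answered. The weight is unique if exact Lorentz invariance is required. It need not be postulated, because it is the limit reached by every ferromagnet with bounded susceptibility. Other Lee--Yang ensembles deform the mass shell by the term $Up^4/4m^2$, within the bounds \eqref{Hmain}, which hold at all momenta. The construction also extends from a line to charged motion in curved spacetime of any dimension.

Some ingredients remain assumptions. As in \cite{SSY}, the rule that Lagrangians are averaged is a postulate, and the motion of the particle does not act back on the ensemble. The value of $c$ enters as the scale in $\lambda=c/|\alpha|$. The metric is encoded in the non-relativistic data \eqref{dict}, and no field equation for it has been derived. For $d\ge2$, each $L_\lambda+\lambda^2$ tends to $T-V$ as $\lambda\to\infty$, but in the presence of forces it need not give Newton's equation at finite $\lambda$. Two natural next steps are a dynamical model for the spins and the study of critical ferromagnets. For the latter, Theorem \ref{thmL} reduces the emergence of relativity to the question of whether the critical Binder cumulant tends to zero.

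\appendix
\section{Comparison with the model Hamiltonian}\label{app}
We prove \eqref{comp} by showing that the logarithmic derivative of $F$ solves a Riccati equation, of which the logarithmic derivative of $E_*$ is a subsolution. Throughout, $n=1/U\ge1$ and $\theta=u\,d/du$.

\subsection{The equation for $F$}
With $Y=\xi^2/2$, put $f=(1+uY/n)^n$ and $g=(1+uY/n)^{n-1}$, so that $F=\E f$. Then
\[
\theta f=uYg\;,\qquad g=f-\frac{\theta f}{n}\;,\qquad\theta g=Y\partial_Yg\;.
\]
Integration by parts against the density $e^{-Y}/\sqrt{\pi Y}$ gives $\E[Yg]=(\theta+\frac12)\E g$. Hence
\begin{equation}
\theta F=u\left(\theta+\frac12\right)\left(1-\frac\theta n\right)F\;.
\end{equation}
In terms of $R=\theta\ln F$, this reads
\begin{equation}\label{Ric}
\theta R=Q(R)\equiv\left(R+\frac12\right)(n-R)-\frac{nR}{u}\;.
\end{equation}
Also $F(0)=1$, and $R\to0$ as $u\to0$.

\subsection{The subsolution}
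We parametrise the model \eqref{Hstar} by $y=p^2/2n\ge0$. Then
\begin{equation}
E_*^2=P\equiv1+2ny+ny^2\;,\qquad u=H_*'(p)^2=\frac{2ny(1+y)^2}{P}\;.
\end{equation}
The polynomial $D=1+3y+3ny^2+ny^3$ satisfies
\begin{equation}\label{ids}
\frac{dD}{dy}=3P\;,\qquad(1+3y)P=D+2ny(1+y)^2\;,\qquad(1+y)P=D+2(n-1)y\;.
\end{equation}
The second identity gives
\begin{equation}
\frac{d\ln u}{dy}=\frac{D}{y(1+y)P}>0\;.
\end{equation}
Since $H_*''(0)=1$ and $u\to\infty$ as $y\to\infty$, the odd function $H_*'$ is an increasing diffeomorphism of the line. Using $dP/dy=2n(1+y)$, we find
\begin{equation}
R_*\equiv\theta\ln E_*=\frac{ny(1+y)^2}{D}\;,\qquad\frac{R_*}{u}=\frac{P}{2D}\;,\qquad R_*+\frac12=\frac{(1+3y)P}{2D}\;.
\end{equation}
The two sides of \eqref{Ric}, evaluated on $R_*$, are therefore
\begin{align}
\theta R_*&=\frac{ny(1+y)^2P}{D^2}\left[1+3y-3y\,\frac{(1+y)P}{D}\right],\\
Q(R_*)&=\frac{nyP}{2D^2}\left[3D-(1+y)^2(1+3y)\right].
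\end{align}
Because $n\ge1$, we have $(1+y)P\ge D$ by \eqref{ids}, and also $D\ge(1+y)^3$. The first bracket is thus at most $1$, and the second is at least $2(1+y)^2$. Consequently
\begin{equation}\label{sub}
\theta R_*\le\frac{ny(1+y)^2P}{D^2}\le Q(R_*)\;.
\end{equation}

\subsection{Comparison}
Let $\Delta=R-R_*$. Subtracting \eqref{sub} from \eqref{Ric} gives
\begin{equation}
\theta\Delta\ge G\,\Delta\;,\qquad G=n-\frac12-R-R_*-\frac nu\;.
\end{equation}
With $\mu(u)=\exp\int_u^1G(r)\,dr/r$, the product $\mu\Delta$ is non-decreasing on $u>0$. Since $G<0$ near $u=0$, the factor $\mu$ stays bounded as $u\to0$, while $\Delta\to0$. Hence $\mu\Delta\to0$ as $u\to0$, and so $\Delta\ge0$ for all $u>0$. It follows that $\ln(F/E_*)$ is non-decreasing. It vanishes at $u=0$, which proves \eqref{comp}.

\end{document}
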